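\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\eps{\varepsilon}
\def\ex{\mathrm{ex}}
\DeclareMathOperator{\codim}{codim}

\title{The minimum degree conjecture of Erd\H os and Simonovits\\ fails at every girth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Erd\H os and Simonovits conjectured that every graph of minimum degree $r$ has Tur\'an exponent greater than $2-1/(r-1)$. Janzer disproved this, using graphs that are rich in cycles of length $4$ or $6$. We show that short cycles are not needed: there is an absolute constant $c>0$ such that, for all $r\geq 3$ and all $g$, some $r$-regular graph $H$ of girth at least $g$ has $\ex(n,H)=O(n^{2-(1+c)/(r-1)})$. We also extend Janzer's theorem on $3$-regular graphs by showing that every connected bipartite graph $F$ of maximum degree at most $3$ with $\ex(n,F)=O(n^\beta)$, where $\beta\geq 4/3$, lies in a $3$-regular graph with Tur\'an number $O(n^{\beta+\eps})$.
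\end{abstract}

\section{Introduction}

The Tur\'an number $\ex(n,H)$ is the largest number of edges in an $H$-free graph on $n$ vertices. For bipartite $H$, a basic question is how far the degrees of $H$ determine the growth of this function. In one direction there is the following bound.

\begin{theorem}[F\"uredi \cite{Fu}, Alon--Krivelevich--Sudakov \cite{AKS}]\label{thm:AKS}
If $H$ is bipartite and has maximum degree at most $r$ on one side, then $\ex(n,H)=O(n^{2-1/r})$.
\end{theorem}

In the other direction, random graphs show that $\ex(n,H)=\Omega(n^{2-2/r})$ when $H$ has minimum degree $r$. Erd\H os and Simonovits expected a much stronger bound.

\begin{conjecture}[Erd\H os--Simonovits \cite{Er81,Er93}]\label{conj:ES}
If $H$ has minimum degree at least $r\geq 3$, then $\ex(n,H)=\Omega(n^{2-1/(r-1)+\eps})$ for some $\eps>0$.
\end{conjecture}

Janzer \cite{Ja1} disproved this for $r\geq 4$ using blow-ups of cycles. He then settled the case $r=3$, for which Erd\H os had offered a prize.

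\begin{theorem}[Janzer \cite{Ja2}]\label{thm:Janzer}
For every $\eps>0$, some $3$-regular bipartite graph $H$ satisfies $\ex(n,H)=O(n^{4/3+\eps})$.
\end{theorem}

Since then, Gao, Janzer, Liu and Xu \cite{GJLX} have shown that long even prisms have Tur\'an number $\Theta(n^{3/2})$, and Dong, Gao and Liu \cite{DGL} have approached the problem through gluing operations. Hunter, B.~Janzer, O.~Janzer and Sudakov \cite{HJJS} found, for every $r$, a finite family of graphs of minimum degree at least $r$ with Tur\'an number $O(n^{2-2/r+\eps})$.

Blow-ups of cycles and prisms contain many $4$-cycles, and the graphs in Theorem \ref{thm:Janzer} are built from hexagons. This comes from the method: a layer of the graph is replaced by a second copy with the same neighbours, and the two copies span short cycles. One might therefore hope that Conjecture \ref{conj:ES} is true, at least approximately, for graphs of large girth. To our knowledge this was open for every $r$. Our main result is that the conjecture fails at every girth, by a margin that does not depend on the girth.

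\begin{theorem}\label{thm:main}
There is an absolute constant $c>0$ such that, for all integers $r\geq 3$ and $g$, there is an $r$-regular bipartite graph $H$ of girth at least $g$ with
$$\ex(n,H)=O\big(n^{2-\frac{1+c}{r-1}}\big).$$
In particular, there are $3$-regular graphs of arbitrarily large girth with Tur\'an number $O(n^{3/2-c/2})$.
\end{theorem}

The constant $c$ is small, and we do not reach the exponent $2-2/r+\eps$ at large girth; see Section \ref{sec:remarks}. Our second result keeps the optimal exponent of Theorem \ref{thm:Janzer}, which it uses, and shows that $H$ can be made to contain any admissible subgraph.

\begin{theorem}\label{thm:completion}
Let $F$ be a connected bipartite graph of maximum degree at most $3$ with $\ex(n,F)=O(n^{\beta})$, where $\beta\geq 4/3$. For every $\eps>0$, there is a $3$-regular bipartite graph $H\supseteq F$ with $\ex(n,H)=O(n^{\beta+\eps})$.
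\end{theorem}

This is best possible up to the $\eps$, since any such $H$ has $\ex(n,H)\geq \ex(n,F)$ and $\ex(n,H)=\Omega(n^{4/3})$.

The graphs in Theorem \ref{thm:main} are made by gluing many copies of one of the following graphs along their leaves.

\begin{definition}\label{def:graphs}
Let $M$ be a bipartite graph with parts $X$ and $Y$ whose edges are coloured red and blue. The graph $M_K$ has vertex set $(X\cup Y)\times[K]$. It has an edge $(x,i)(y,i)$ for every red edge $xy$ and $i\leq K$, and an edge $(y,i)(x,i+1)$ for every blue edge $xy$ and $i<K$.
\begin{itemize}
\item Let $M$ be $3$-regular, with the blue edges forming a perfect matching. We obtain $S_r(M,\ell,K)$ from $M_K$ by replacing every edge with a path of length $\ell$, and then attaching leaves to bring the degree of every existing vertex up to $r$.
\item Let both colour classes of $M$ be $\lfloor r/4\rfloor$-regular. We obtain $D_r(M,K)$ from $M_K$ by deleting $Y\times\{K\}$, and then attaching leaves to bring the degree of every existing vertex up to $r$.
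\end{itemize}
\end{definition}

These two graphs give the two parts of the next result.

\begin{theorem}\label{thm:technical}
There is an absolute constant $0<\delta\leq 1/2$ such that the following hold for every $g$.
\begin{enumerate}
\item[(i)] For $r\geq 3$, some $r$-regular bipartite graph $H$ of girth at least $g$ has $\ex(n,H)=O(n^{2-1/(r-1-\delta)})$.
\item[(ii)] For $r\geq 300$, some $r$-regular bipartite graph $H$ of girth at least $g$ has $\ex(n,H)=O(n^{2-10/(9r)})$.
\end{enumerate}
\end{theorem}

Theorem \ref{thm:main} follows with $c=\delta/300$, using (i) for $r<300$ and (ii) otherwise.

\subsection{Overview of the proof}

Let $G$ be an $H$-free graph with about $n^{2-1/\rho}$ edges. We measure numbers of choices on a logarithmic scale, on which a vertex is worth $\rho$ and an edge costs $1$. Let $B$ be one of the graphs in Definition \ref{def:graphs}. Suppose that we can embed $B$, with independently chosen leaves, so that \emph{every} other vertex still has many choices once the leaves are fixed. Then copies of $B$ can be glued along their leaves in any pattern, including a pattern of large girth.

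The graph $B$ without its leaves is sparse and easy to embed, and counting shows that \emph{some} vertex has many choices given the leaves. The difficulty is to show this for all vertices. We use two ideas.

The first is an amplification principle. If $xy$ is an edge and $x$ has many choices even when $y$ is known, then forgetting $x$ raises the number of choices for $y$ to a power greater than one; otherwise we could embed $H$ directly. This lets us pass freedom along $B$ from left to right, as long as the left end of $B$ is not fixed.

The second idea deals with the ends. The width of $B$ does not depend on its length, so only a bounded amount of information passes through any cross-section. Ramsey's theorem makes the embedding invariant under translation. It follows that a distant end cannot determine any vertex.

\section{The proof of Theorem \ref{thm:technical}}

\textbf{Notation and terminology.} For a bipartite graph $H$ containing a cycle, define $\rho(H)>1$ by
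$$\limsup_{n\to\infty}\frac{\log \ex(n,H)}{\log n}=2-\frac{1}{\rho(H)}.$$
If $H$ is $r$-regular, then $\rho(H)\leq r$ by Theorem \ref{thm:AKS}. A graph \emph{covers} another if it has a surjective homomorphism to it which is bijective on every neighbourhood. Every finite graph has finite covers of arbitrarily large girth, because free groups are residually finite. We write unions of tuples and sets by juxtaposition, and we often identify a graph with its vertex set.

\subsection{Preliminaries}

To avoid repeated cleaning arguments, we count using Hrushovski's coarse dimension \cite{Hr}. Fix $H$ and put $\rho=\rho(H)$. Choose $H$-free graphs $G_i$ with $n_i\to\infty$ vertices and $n_i^{2-1/\rho+o(1)}$ edges, and let $G$ be their ultraproduct along a non-principal ultrafilter. We call $G$ the \emph{host} of $H$. It is $H$-free. If $Z\subseteq V(G)^k$ is the ultraproduct of sets $Z_i$, let $\dim Z$ be the ultralimit of $\rho\log|Z_i|/\log n_i$. Thus the vertex set has dimension $\rho$, and the set of adjacent pairs has dimension $2\rho-1$.

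For a tuple $a$ and a set $C$ of vertices, both always finite, $\dim(a\mid C)$ is the infimum of $\dim Z$ over the sets $Z\ni a$ definable with parameters from $C$. Two tuples have the same \emph{type} over $C$ if they lie in the same such sets. The following facts are standard; see \cite{Hr} and \cite[Section 2]{BB}.

\begin{lemma}\label{lem:dim}
The graphs $G_i$ can be expanded to structures in a countable language so that $G$ is $\aleph_1$-saturated and the following hold.
\begin{enumerate}
\item[(i)] $\dim(a\mid C)$ depends only on the type of $aC$, and $\dim(ab\mid C)=\dim(a\mid C)+\dim(b\mid aC)$.
\item[(ii)] $0\leq\dim(a\mid CD)\leq \dim(a\mid C)$. For a vertex $v$, $\dim(v\mid C)$ is at most $\rho$, and is $0$ if $v\in C$.
\item[(iii)] Every non-empty $C$-definable set $Z$ contains some $a$ with $\dim(a\mid C)=\dim Z$.
\item[(iv)] Given $a$, $C$ and $D$, there is some $a'$ of the same type as $a$ over $C$ with $\dim(a'\mid CD)=\dim(a\mid C)$.
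\end{enumerate}
\end{lemma}

We call $a'$ in (iv) a \emph{free copy of $a$ over $C$} when $D$ consists of everything chosen so far. Free copies play the role of the conditionally independent copies used in work on Sidorenko's conjecture \cite{CKLL,Sz}. Write
$$I(a;b\mid C)=\dim(a\mid C)-\dim(a\mid bC),\qquad \codim(v\mid C)=\rho-\dim(v\mid C).$$
Tuples are \emph{independent over $C$} if their joint dimension over $C$ is the sum of their dimensions over $C$. By (i) and (ii), $\dim$ and $I$ obey the usual rules for entropy and mutual information. In particular, $I$ is symmetric, non-negative and monotone in $a$ and $b$.

The next lemma says that $G$ has no denser part. It replaces the regularization step of Erd\H os and Simonovits \cite{ES}.

\begin{lemma}\label{lem:maximal}
If $xy$ is an edge and $\dim(x\mid C)\leq\dim(y\mid C)$, then $\dim(x\mid yC)\leq(1-1/\rho)\dim(x\mid C)$.
\end{lemma}

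\begin{proof}
In a finite $H$-free graph, there are at most $2\lceil|Z'|/|Z|\rceil\,\ex(2|Z|,H)$ adjacent pairs in $Z\times Z'$. Apply this to $C$-definable sets $Z\ni x$ and $Z'\ni y$ whose dimensions tend to $\dim(x\mid C)$ and $\dim(y\mid C)$. We get $\dim(xy\mid C)\leq\dim(y\mid C)+(1-1/\rho)\dim(x\mid C)$.
\end{proof}

Call an edge $xy$ \emph{generic} if $\dim(xy)=2\rho-1$, and call its ends generic vertices. Generic edges exist by Lemma \ref{lem:dim}(iii). For a generic edge, $\dim(x\mid y)$ and $\dim(y\mid x)$ are at least $\rho-1$, so Lemma \ref{lem:maximal} gives
$$\dim(x)=\dim(y)=\rho,\qquad \dim(x\mid y)=\dim(y\mid x)=\rho-1.$$
A free copy of $y$ over $x$ is a \emph{fresh neighbour} of $x$. A walk $v_0\dots v_k$ is a \emph{generic path} if its edges are generic and it has the largest possible dimension, $\rho+k(\rho-1)$. Its vertices are then distinct and its subpaths are generic.

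\begin{lemma}\label{lem:decay}
If $xy$ is an edge and $\dim(y\mid xC)=\rho-1$, then $\codim(y\mid C)\leq\codim(x\mid C)/\rho$. Consequently, every generic path $v_0\dots v_k$ satisfies
\begin{equation}\label{eq:path}
0\leq \dim(v_1\dots v_{k-1}\mid v_0v_k)-\big((k-1)\rho-k\big)\leq\rho^{1-k},
\end{equation}
and $\dim(v_j\mid v_0v_k)\geq\rho-1-\rho^{1-k/2}$ for $0<j<k$.
\end{lemma}

\begin{proof}
Let $a=\dim(x\mid C)$ and $b=\dim(y\mid C)$. If $b\leq a$, then Lemma \ref{lem:maximal} gives $b=\rho$. Otherwise it gives $a+\rho-1-b\leq a-a/\rho$, that is, $\rho-b\leq(\rho-a)/\rho$.

Iterating along a generic path, we get $\codim(v_k\mid v_0v_j)\leq\rho^{1-(k-j)}$. The middle expression in (\ref{eq:path}) equals $\codim(v_k\mid v_0)$, so (\ref{eq:path}) holds. For the last claim we may assume that $j\leq k/2$. Then $\dim(v_j\mid v_0)\geq\rho-1$ and $I(v_j;v_k\mid v_0)\leq\rho^{1-k/2}$.
\end{proof}

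\subsection{The key definitions and deducing the main result}

Fix $r\geq 3$.

\begin{definition}
A \emph{block} is a bipartite graph $B$ in which every vertex has degree $1$ or $r$ and no two leaves are adjacent. Its \emph{interior} is the set of vertices of degree $r$. A \emph{$B$-assembly} is a graph obtained from finitely many disjoint copies of $B$ by identifying leaves, where only copies of the same leaf of $B$ may be identified.

When $r=3$, a graph is \emph{versatile} if it is a $T$-assembly for every tree $T$ which is a block with at most $10$ interior vertices.
\end{definition}

\begin{definition}
A copy of a block in $G$, with interior $U$ and set of leaves $L$, is \emph{flexible} if there is a set $C$ such that
\begin{itemize}
\item the leaves are independent over $CU$, and each has positive dimension over $CU$, and
\item $\dim(v\mid CL)>0$ for every $v\in U$.
\end{itemize}
\end{definition}

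The next lemma is a form of dependent random choice, in the spirit of \cite{Fu,AKS}.

\begin{lemma}\label{lem:gluing}
If $G$ contains a flexible copy of $B$, then it contains every $B$-assembly.
\end{lemma}

\begin{proof}
Let $u_1,\dots,u_k$ be the leaves, viewed as $k$ classes of size one, and let $t$ be large. For $j=1,\dots,k$ in turn, replace $u_j$ with $t$ free copies of it over $CU$ and the current members of all the other classes. Throughout, the members of the classes remain independent over $CU$ with positive dimensions, so they are distinct. Also, every transversal of the classes has the same type over $CU$ as $(u_1,\dots,u_k)$.

Given an assembly, embed the vertices coming from the $j$th leaf injectively in the $j$th class. Each copy of $B$ then determines a transversal $L'$, and we embed its interior as a free copy of $U$ over $CL'$. Every vertex of this free copy has positive dimension over all the earlier vertices, so it is new.
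\end{proof}

We can now prove the amplification principle.

\begin{lemma}\label{lem:amplify}
Let $H$ be $r$-regular and bipartite, and let $xy$ be an edge of its host with $\dim(x\mid yC)>0$. Then
$$\dim(y\mid C)\geq\frac{r}{r-1}\dim(y\mid xC).$$
If $r=3$ and $H$ is versatile, then the factor $3/2$ can be replaced with $18/11$.
\end{lemma}

\begin{proof}
Let $a=\dim(x\mid C)$, $b=\dim(y\mid C)$ and $i=I(x;y\mid C)$, so that $a>i$. The two claims say that $b\leq ri$ and $b\leq 18i/7$.

Take $|V(H)|$ free copies of $x$ over $yC$. They are distinct. Any set $S$ of $r$ of them has
$$\dim(y\mid SC)\geq b+r(a-i)-ra=b-ri.$$
If this is positive, then every such $S$ has infinitely many common neighbours and we can embed $H$ greedily. Hence $b\leq ri$.

Now let $r=3$ and suppose that $b>18i/7$. Form a tree $T$ as follows. Start with a path on five vertices, coloured black and white alternately with black ends. Attach white vertices to give the black vertices degree $3$, and then attach black leaves to give the white vertices degree $3$. The tree $T$ has $3$ black and $7$ white interior vertices, a set $L$ of $12$ black leaves, and $21$ edges.

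Embed $T$ one vertex at a time, so that every black--white edge has the type of $(x,y)$ over $C$, and each new vertex is independent of the earlier ones over $C$ and its earlier neighbour. As $a,b>i$, the embedding is injective. We have
$$\dim(T\mid CL)\geq (15a+7b-21i)-12a>7b-18i>0.$$
So some interior vertices have positive dimension over $CL$. Let $U$ be a component of the subgraph that they induce, and let $L'$ be the set of neighbours of $U$ in $T\setminus U$. Since $\dim(L'\mid CL)=0$, every $v\in U$ has $\dim(v\mid CL')>0$.

The dimension over $C$ of any subtree of $T$ is the sum of the dimensions of its vertices, less $i$ for each edge. Indeed, this is an upper bound, and if it were strict for a subtree then it would be strict for $T$. Hence the vertices of $L'$ are independent over $CU$, with dimensions $a-i$ or $b-i$. Thus $T[UL']$ is a flexible copy of a tree with at most $10$ interior vertices. If $H$ is versatile, then Lemma \ref{lem:gluing} gives $H\subseteq G$, a contradiction.
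\end{proof}

Next we build $H$. To make it versatile we use edge-colourings to find a common cover, as in the work of Angluin and Gardiner \cite{AG}.

\begin{lemma}\label{lem:assembly}
There is a positive integer $q$ with the following property. For every block $B$ of girth at least $g$, there is an $r$-regular bipartite $B$-assembly $H$ of girth at least $g$. If $r=3$ and $B=S_3(M,\ell,K)$ with $2q\mid\ell$, then $H$ can be taken to be versatile.
\end{lemma}

\begin{proof}
Every $B$-assembly has a homomorphism to $B$, so it is bipartite. Gluing $r$ copies of $B$ along all their leaves gives an $r$-regular assembly. Given any $r$-regular assembly $H_0$, let $J$ be the incidence graph between its copies of $B$ and its identified leaves. A finite cover $J'$ of $J$ of girth at least $g$ defines a $B$-assembly $H$ which covers $H_0$. A cycle of $H$ either lies in one copy of $B$, or gives a closed non-backtracking walk in $J'$ which is no longer than the cycle. So $H$ has girth at least $g$.

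Let $r=3$. For each tree $T$ in the definition of a versatile graph, let $T^*$ consist of three copies of $T$ glued along their leaves. Trees lift to covers, so every finite cover of $T^*$ is a $T$-assembly. It is therefore enough to choose $H_0$ so that it covers every $T^*$.

Each $T^*$ is $3$-regular and bipartite, so it has a proper edge-colouring by $\mathbb Z_3$. Let $\Omega$ be the disjoint union of the graphs $T^*$, each taken with all three cyclic shifts of its colouring. The colour classes define involutions $s_0,s_1,s_2$ of $V(\Omega)$, acting on the right. Let $Q$ be the group that they generate and let $q=|Q|$. By the symmetry of $\Omega$, there is an automorphism $\theta$ of $Q$ with $\theta(s_j)=s_{j+1}$.

Properly colour $E(M)$ by $\mathbb Z_3$. If a path of length $\ell$ in $B$ comes from an edge of colour $j$, colour its edges $j,j+1,\dots,j,j+1$, starting from the end which comes from $X$. Give each pendant edge the missing colour. This properly colours $B$. Since $(s_js_{j+1})^{\ell/2}=1$, there is a labelling $f\colon V(B)\to Q$, equal to $1$ on $V(M_K)$, such that
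\begin{equation}\label{eq:label}
f(v)=f(u)s_j\quad\text{whenever $uv$ has colour $j$.}
\end{equation}
For each $(h,k)\in Q\times\mathbb Z_3$, take a copy of $B$ with its colours shifted by $k$ and with labels $h\theta^k(f(v))$. For each leaf of $B$ and each element of $Q$, exactly three copies of that leaf carry that label, one for each $k$. Identify them. The resulting assembly $H_0$ is $3$-regular and properly coloured, and its labels satisfy (\ref{eq:label}). For any $\omega\in V(\Omega)$, sending each vertex with label $h$ to $\omega h$ is a covering map from $H_0$ to the component of $\omega$.
\end{proof}

The main work lies in the following two lemmas, which are proved in Subsections \ref{sec:dense} and \ref{sec:sparse}.

\begin{lemma}\label{lem:dense}
Let $r\geq 300$ and let $M$ be as in the definition of $D_r(M,K)$. There is some $K$ such that, for every $r$-regular bipartite $H$ with $\rho(H)\geq 9r/10$, the host of $H$ contains a flexible copy of $D_r(M,K)$.
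\end{lemma}

\begin{lemma}\label{lem:sparse}
For every sufficiently large even $\ell$, there is some $0<\delta\leq1/2$ with the following property. Let $r\geq 3$ and let $M$ be as in the definition of $S_r(M,\ell,K)$. There is some $K$ such that, for every $r$-regular bipartite $H$ which has $\rho(H)\geq r-1-\delta$ and is versatile if $r=3$, the host of $H$ contains a flexible copy of $S_r(M,\ell,K)$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:technical}]
Regular bipartite graphs of any degree and girth at least $g$ exist, and they split into perfect matchings. So in both parts of Definition \ref{def:graphs} we may take $M$ to have girth at least $g$. The projection $M_K\to M$ is injective on neighbourhoods, so both blocks have girth at least $g$.

For (i), fix a sufficiently large multiple $\ell$ of $2q$, and take $\delta$ and $K$ from Lemma \ref{lem:sparse}. Note that $\delta$ is an absolute constant. Let $H$ be the $S_r(M,\ell,K)$-assembly given by Lemma \ref{lem:assembly}. If $\rho(H)\geq r-1-\delta$, then by Lemmas \ref{lem:sparse} and \ref{lem:gluing} the host of $H$ contains $H$, which is impossible. Hence $\rho(H)<r-1-\delta$, which proves (i). Part (ii) follows in the same way from Lemma \ref{lem:dense}.
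\end{proof}

\subsection{Long strips}

This subsection shows that the two ends of a long block can be treated separately.

A \emph{system} in $G$ consists of a vertex $w$, tuples $A_i$ for $i\in\mathbb Z$ called \emph{cells}, tuples $B_{ij}$ for $i<j$ called \emph{links}, and \emph{leaves}. The vertices of the cells and links are \emph{core} vertices. We require the following.
\begin{itemize}
\item The cells all have the same size $N$, and they are independent over $w$.
\item The links all have the same size. Over $A_iA_j$, the link $B_{ij}$ is independent of $w$ together with the other cells and links.
\item Each leaf is a neighbour of a core vertex, joined to it by a generic edge, and has dimension $\rho-1$ over all the other vertices of the system. The number of leaves at a core vertex depends only on its position in its cell or link.
\end{itemize}
Statements about infinitely many vertices refer to all their finite subsets.

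Indices $i_1<\dots<i_k$ determine a \emph{strip} $A_{i_1},B_{i_1i_2},A_{i_2},\dots,A_{i_k}$, which we read from left to right. Its \emph{inner} vertices are the core vertices outside its first and last cells. We write $\Lambda$ for the set of leaves at its inner vertices.

Suppose that to each inner vertex $v$ of each strip we assign a set $F(v)$ of core vertices of that strip. We call these sets \emph{right fronts with margin $\gamma>0$} if the following hold.
\begin{enumerate}
\item[(F1)] Whether $u\in F(v)$ depends only on the positions of $u$ and $v$ in the strip, up to translation.
\item[(F2)] $F(v)$ meets no cell or link to the left of the one containing $v$.
\item[(F3)] If the next translate $v^+$ of $v$ to the right is inner, then $F(v)\supseteq F(v^+)\cup\{v^+\}$.
\item[(F4)] $\dim(v\mid w\Lambda F(v))\geq\gamma$.
\end{enumerate}
Left fronts are defined symmetrically.

\begin{lemma}\label{lem:ends}
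Suppose that a system has right and left fronts with margin $\gamma$. Let $K>2\rho N/\gamma+4$ be even. Then there is a strip with $K$ cells such that every inner vertex $v$ to the right of cell number $K/2$ satisfies
$$\dim(v\mid w\Lambda F(v)E)>0,$$
where $F(v)$ is the right front and $E$ is the union of the first cell and the first link. In the same strip, the mirror statement holds for the inner vertices to the left of cell number $K/2+1$.
\end{lemma}

\begin{proof}
Colour each $K$-set of indices by recording, for every vertex position $v$ and every set $S$ of positions in its strip (leaves included), whether $\dim(v\mid wS)=0$. By Ramsey's theorem, there is a monochromatic set of $2K$ indices. Consider its strip, number the cells $1,\dots,2K$, and let $W_i$ be the strip on the cells $i+1,\dots,i+K$. We claim that $W_0$ is as required. By symmetry, it is enough to treat right fronts.

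Suppose that the claim fails at $v_0$. Then it fails in each $W_i$ at the translate $v_i$ of $v_0$. From now on, $\Lambda$ and $F$ refer to the long strip. Let $A$ be its cell number $K/2$, and let $L$ and $R$ be the sets of core vertices to the left and to the right of $A$. For $0\leq i\leq K/2-3$, the first cell and link of $W_i$ lie in $L$, while $v_iF(v_i)\subseteq R$. So $\dim(v_i\mid w\Lambda F(v_i)L)=0$, and (F4) gives
$$I(L;v_iF(v_i)\mid w\Lambda)-I(L;F(v_i)\mid w\Lambda)\geq\gamma.$$
Summing over $i$ and using (F3), we get $I(L;R\mid w\Lambda)\geq(K/2-2)\gamma>\rho N$.

On the other hand, $L$ with its leaves, $R$ with its leaves, and the leaves at $A$ are three independent tuples over $wA$. Hence $I(L;R\mid w\Lambda A)=0$, and so $I(L;R\mid w\Lambda)\leq\dim(A)\leq\rho N$. This is a contradiction.
\end{proof}

Since $\rho\leq r$, the number $K$ can be chosen before $H$ is known.

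\subsection{Large degree: the proof of Lemma \ref{lem:dense}}\label{sec:dense}

Let $d=\lfloor r/4\rfloor$. As $r\geq300$ and $\rho\geq 0.9r$, we have $(r/(r-1))^d\geq e^{d/r}\geq1.28$ and
\begin{equation}\label{eq:numbers}
1.28(\rho-1-k)-(r-k)\geq 0.012r-1.28\geq1\qquad\text{for all }k\leq 2d.
\end{equation}

We build a system. Let $w$ be a generic vertex. Each cell is a copy of $X$ consisting of fresh neighbours of $w$. Each link $B_{ij}$ is a copy of $Y$, chosen as follows. For $y\in Y$, let $N(y)$ consist of its $d$ red neighbours in $A_i$ and its $d$ blue neighbours in $A_j$. We embed $y$ as a free copy of $w$ over $N(y)$. All core vertices are generic, and we give each of them $r-2d$ fresh neighbours as leaves.

\medskip
\noindent\emph{Claim.} Let $v$ be a core vertex with $k$ prescribed core neighbours in a strip. Then $v$ has dimension at least $\rho-1-k$ over $w$, all the other core vertices of the strip, and their leaves.

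\medskip
\noindent\emph{Proof of Claim.} Fresh leaves at other vertices do not affect this dimension. If $v$ lies in a link, then $k=2d$ and the dimension is $\dim(w\mid N(v))\geq\rho+2d(\rho-1)-2d\rho=\rho-2d$.

If $v$ lies in a cell, then it has dimension $\rho-1$ over $w$ and the other core vertices, excluding its $k$ neighbours. Add these neighbours $y$ to the parameters one at a time. Each lowers the dimension of $v$ by at most
$$\dim(y\mid N(y)\setminus\{v\})-\dim(y\mid N(y))=I(v;w\mid N(y)\setminus\{v\})\leq\rho-(\rho-1)=1.\qquad\Box$$

In particular, the vertices of a strip are distinct. View the cells and links of a strip as consecutive layers, and call the $d$ neighbours of $v$ in the previous layer its \emph{parents}. Let $F(v)$ consist of the other vertices in the layer of $v$ and all the later layers. Clearly (F1)--(F3) hold.

We prove by induction on the layer that $\dim(v\mid w\Lambda F(v))\geq1$ for every $v$ outside the last layer. For the first layer this follows from the claim. Let $v$ be inner, with parents $x_1,\dots,x_d$, and let $C$ be $w\Lambda F(v)$ without the leaves at $v$. By induction, $\dim(x_j\mid vCx_1\dots x_{j-1})>0$ for every $j$. Applying Lemma \ref{lem:amplify} $d$ times and then the claim, we get
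\begin{equation}\label{eq:gain}
\dim(v\mid C)\geq1.28\dim(v\mid Cx_1\dots x_d)\geq1.28(\rho-1-2d).
\end{equation}
Each of the $r-2d$ leaves at $v$ lowers this by at most $1$, so (\ref{eq:numbers}) completes the induction. Thus we have right fronts with margin $1$, and left fronts by symmetry.

Take the strip given by Lemma \ref{lem:ends}. Give each vertex of its first and last layers $r-d$ new fresh neighbours, and let $\Lambda^*$ be the set of these. The strip together with $\Lambda\Lambda^*$ is a copy of $D_r(M,K)$. Its leaves are independent over $w$ and the interior, and each has dimension $\rho-1$. It remains to show that $\dim(v\mid w\Lambda\Lambda^*)>0$ for every core vertex $v$. By symmetry, we may assume that $v$ lies to the right of cell number $K/2$.

If $v$ is inner, then $F(v)E$ contains both end layers. As $\Lambda^*$ is fresh, we have
\begin{equation}\label{eq:inner}
\dim(v\mid w\Lambda\Lambda^*F(v)E)=\dim(v\mid w\Lambda F(v)E)>0.
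\end{equation}
If $v$ is in the last layer, let $C$ be $w\Lambda\Lambda^*$ without the leaves at $v$. The parents of $v$ satisfy (\ref{eq:inner}), so as in (\ref{eq:gain}) we get $\dim(v\mid C)\geq1.28(\rho-1-d)$. By (\ref{eq:numbers}), the dimension stays positive after we add the $r-d$ leaves at $v$. Hence the copy is flexible. \qed

\subsection{Arbitrary degree: the proof of Lemma \ref{lem:sparse}}\label{sec:sparse}

Throughout this subsection, $\rho\geq r-1-\delta\geq3/2$, and $H$ is versatile if $r=3$. Let $xy$ be an edge with $\dim(x\mid yC)>0$ and $\dim(y\mid xC)\geq\rho-1-\beta$, where $\beta\geq0$. Lemma \ref{lem:amplify} gives $\codim(y\mid C)\leq\rho-\lambda(\rho-1-\beta)$, where $\lambda=18/11$ for $r=3$ and $\lambda=r/(r-1)$ for $r\geq4$. In both cases,
\begin{equation}\label{eq:soft}
\codim(y\mid C)\leq\tfrac{4}{11}+\tfrac{18}{11}\beta+\delta.
\end{equation}
We first show that this bound travels along a path with little loss.

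\begin{lemma}\label{lem:caterpillar}
Let $T\subseteq G$ be a tree with generic edges, consisting of a path $v_0\dots v_k$ with $k\geq 1$ and $r-2$ pendant vertices at each of $v_1,\dots,v_{k-1}$. Let $\Pi$ be the set of these pendant vertices. If $\dim(v_0\mid v_1C)>0$ and $\dim(T\mid v_0C)\geq e(T)(\rho-1)-\beta$, then
$$\codim(v_k\mid C\Pi)\leq\tfrac4{11}+\tfrac{18}{11}\beta+k\delta.$$
\end{lemma}

\begin{proof}
List the vertices in the order $v_0$, $v_1$, the pendant vertices at $v_1$, $v_2$, and so on. For $z\neq v_0$, let $\rho-1-\beta_z$ be the dimension of $z$ over $C$ and the earlier vertices. The numbers $\beta_z$ are non-negative and their sum is at most $\beta$. Let $C_j$ consist of $C$ and the pendant vertices at $v_1,\dots,v_{j-1}$, and let $\sigma_j$ be the sum of the $\beta_z$ up to and including $z=v_j$. We prove by induction that
$$\codim(v_j\mid C_j)\leq\tfrac4{11}+\tfrac{18}{11}\sigma_j+j\delta.$$
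If $\dim(v_{j-1}\mid v_jC_j)>0$, as is the case for $j=1$, then this follows from (\ref{eq:soft}). Otherwise,
$$\dim(v_j\mid C_j)=\dim(v_{j-1}v_j\mid C_j)\geq\dim(v_{j-1}\mid C_j)+\rho-1-\beta_{v_j}.$$
Each pendant vertex $z$ at $v_{j-1}$ lowers the dimension of $v_{j-1}$ by at most $1+\beta_z$. Since $(r-2)-(\rho-1)\leq\delta$, it follows that
$$\codim(v_j\mid C_j)\leq\codim(v_{j-1}\mid C_{j-1})+\delta+\sigma_j-\sigma_{j-1}.$$
This completes the induction.
\end{proof}

We now build a system. Put $\eta=(2/3)^{\ell/2-1}$. Fix a generic path of length $\ell/2$ starting at a vertex $w$. For each element of $(X\cup Y)\times\mathbb Z$, take a free copy of this path over $w$, and call its other end a \emph{branch vertex}. Any two branch vertices $b,b'$ are joined through $w$ by a generic path of length $\ell$. A \emph{long edge} between them is a free copy of the interior of this path over $bb'$. Together with $b$ and $b'$, it forms a generic path.

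The cell $A_i$ consists of the branch vertices indexed by $(X\cup Y)\times\{i\}$, with a long edge for each red edge of $M$. The link $B_{ij}$ consists of a long edge from $(y,i)$ to $(x,j)$ for each blue edge $xy$. As leaves, we attach $r-3$ fresh neighbours to each branch vertex and $r-2$ to each vertex of a long edge.

By Lemma \ref{lem:decay}, every branch vertex has dimension at least $\rho-\eta$ over $w$, and every vertex of a long edge has dimension at least $\rho-1-\eta>0$ over its two ends. So all the vertices of the system are distinct.

Call a union of branch vertices, long edges and leaves \emph{closed} if it contains the ends of its long edges and the neighbours of its leaves. By construction, the dimension of a closed set over $w$ is the sum of the following contributions: $\dim(b\mid w)$ for each branch vertex $b$, the dimension over its ends for each long edge, and $\rho-1$ for each leaf. Hence, if $Z\subseteq Z'$ are closed and $Z'$ has $p$ more vertices, $e$ more edges and $t$ more branch vertices than $Z$, then (\ref{eq:path}) gives
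\begin{equation}\label{eq:closed}
\dim(Z'\mid wZ)\geq\rho p-e-t\eta.
\end{equation}

For a vertex $v$ in a cell of a strip, let $F(v)$ be the set of core vertices to the right of that cell. For $v$ in a link, let $F(v)$ be the set of core vertices to the right of the next cell. These sets satisfy (F1)--(F3).

\begin{lemma}\label{lem:fronts}
If $\eta+\ell\delta$ is smaller than a suitable absolute constant, then the sets $F(v)$ are right fronts with margin $1/30$.
\end{lemma}

\begin{proof}
Fix a strip and number its cells $1,\dots,k$. We can always extend it by one cell on the right, which only enlarges $\Lambda$ and $F(v)$. So it suffices to treat inner vertices outside the last link. Let $Y_i$ be the copy of $Y$ in cell $i$. Let $Z_i$ consist of $w$, $\Lambda$, $Y_i$ and all core vertices to the right of cell $i$. We prove by induction on $i<k$ that
\begin{equation}\label{eq:invariant}
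\dim(y\mid Z_i\setminus\{y\})>0\qquad\text{for all }y\in Y_i,
\end{equation}
and we verify (F4) along the way.

Let $i=1$, and let $P$ be the blue long edge at $y$ together with its leaves. Then $y$ has dimension at least $\rho-\eta$ over $Z_1\setminus yP$. The dimension of $P$ is at most $|P|(\rho-1)$ over $Z_1\setminus yP$. By (\ref{eq:closed}), it is at least $|P|(\rho-1)-1$ over $Z_1\setminus P$. Therefore $\dim(y\mid Z_1\setminus\{y\})\geq\rho-\eta-1>0$.

Now suppose that (\ref{eq:invariant}) holds for some $i\leq k-2$, and let $y\in Y_{i+1}$. Follow the two red long edges at $y$ to branch vertices $x_1$ and $x_2$, and then follow blue long edges to $y_1,y_2\in Y_i$. This gives a path of length $4\ell$ through $y_1,x_1,y,x_2,y_2$, which we call the \emph{spine}. Each internal vertex of the spine has $r-2$ further neighbours in the strip and its leaves. Let $\Pi$ be the set of these neighbours, and let $T$ be the tree formed by the spine and $\Pi$.

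Three vertices of $\Pi$ lie on the third long edges at $x_1$, $x_2$ and $y$, and the others are leaves. Let $R$ consist of the remaining vertices of these three long edges, together with all the leaves attached to these long edges. Let $e_R$ be the number of edges meeting $R$, and put $C=Z_i\setminus TR$. The set $TR\setminus\{y_1,y_2\}$ consists of three branch vertices, all seven long edges at them, and the leaves at all these vertices. So (\ref{eq:closed}) gives the first of the following bounds, while (\ref{eq:path}) gives the other two:
\begin{align*}
\dim(TR\mid Cy_1y_2)&\geq e(T)(\rho-1)-\rho+\rho|R|-e_R-3\eta,\\
\dim(T\mid y_1y_2)&\leq e(T)(\rho-1)-\rho+\eta,\\
\dim(R\mid C\Pi)&\leq\rho|R|-e_R+3\eta.
\end{align*}
Here we used that a vertex adjacent to a known vertex contributes at most $\rho-1$. Comparing the three bounds, we obtain
\begin{equation}\label{eq:local}
\dim(T\mid Cy_1y_2)\geq e(T)(\rho-1)-\rho-6\eta\qquad\text{and}\qquad I(T;R\mid C\Pi)\leq7\eta.
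\end{equation}

Let $v$ be any internal vertex of the spine. By symmetry, assume that its distance from $y_1$ is at least $2\ell$. Let $\Pi_v$ be the set of pendant vertices at $v$. For $j=1,2$, let $T_j$ consist of the part of the spine from $y_j$ to $v$ and the set $\Pi_j$ of pendant vertices at its internal vertices. Then $\dim(T\mid Cy_1y_2)$ is the sum of the left-hand sides of
\begin{align*}
\dim(T_2\mid Cy_1y_2)&\leq e(T_2)(\rho-1),\\
\dim(T_1\mid Cy_1T_2)&\leq e(T_1)(\rho-1)-\rho+\eta,\\
\dim(\Pi_v\mid CT_1T_2)&\leq(r-2)(\rho-1).
\end{align*}
The second bound holds because $T_1$ contains a long edge between $y_1$ and $v$. By (\ref{eq:local}), each of these three inequalities is within $7\eta$ of equality.

Write $\tau=\eta+\ell\delta$; the implied constants below are absolute. We apply Lemma \ref{lem:caterpillar} twice, and in both cases its first hypothesis follows from (\ref{eq:invariant}). Applying it to $T_2$ over $Cy_1$, we get
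$$\codim(v\mid Cy_1\Pi_2)\leq\tfrac4{11}+O(\tau).$$
It follows that
$$\dim(T_1\mid y_1C\Pi_2)\geq\dim(v\mid y_1C\Pi_2)+\dim(T_1\mid y_1CT_2)\geq e(T_1)(\rho-1)-\tfrac4{11}-O(\tau).$$
Applying the lemma to $T_1$ over $C\Pi_2$, we now get
$$\codim(v\mid C\Pi_1\Pi_2)\leq\tfrac4{11}+\tfrac{18}{11}\cdot\tfrac4{11}+O(\tau)=\tfrac{116}{121}+O(\tau).$$
Adding $\Pi_v$ to the parameters lowers the dimension of $v$ by at most $r-2+7\eta$. By (\ref{eq:local}), adding $R$ lowers it by at most a further $7\eta$. Hence, when $\tau$ is small,
$$\dim(v\mid C\Pi R)\geq\rho-(r-2)-\tfrac{116}{121}-O(\tau)\geq\tfrac5{121}-O(\tau)\geq\tfrac1{30}.$$
The set $C\Pi R$ is $Z_i$ without the spine, so it contains $Z_{i+1}\setminus\{y\}$. Taking $v=y$ proves (\ref{eq:invariant}) for $i+1$. Moreover, every vertex of cell $i+1$ or of the link before it is internal to some spine, so (F4) holds for all these vertices.
\end{proof}

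\begin{proof}[Proof of Lemma \ref{lem:sparse}]
Take $\ell$ large and then $\delta$ small, so that Lemma \ref{lem:fronts} applies. The same argument with $X$ and $Y$ exchanged gives left fronts. Take a strip with $K+2$ cells from Lemma \ref{lem:ends}.

Keep its $K$ middle cells, the links between them and their leaves. From each long edge in the first and last links, keep also the vertex adjacent to the middle cells, and regard it as a leaf. This is a copy of $S_r(M,\ell,K)$. The long edges in the first and last links lead to distinct branch vertices outside the copy. So the leaves of the copy are independent over $w$ and its interior, and they have positive dimensions.

If an interior vertex $v$ lies in the right half of the strip, then $\Lambda F(v)E$ contains every leaf of the copy. By Lemma \ref{lem:ends}, $v$ has positive dimension over $w$ and these leaves. The left half is symmetric. Hence the copy is flexible.
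\end{proof}

\section{The proof of Theorem \ref{thm:completion}}

The proof glues copies of Janzer's graph along edges; see \cite{DGL} for a systematic study of such operations. We may assume that $F$ has an edge, that $F$ is not $3$-regular, and that $\beta+\eps<2$.

Let $H_0$ be one of the graphs $H_{k,\ell}$ of \cite{Ja2}, chosen so that $\ex(n,H_0)=O(n^{4/3+\eps/2})$. It has an edge $ab$ whose ends are exchanged by an automorphism. Indeed, in the notation of \cite{Ja2}, the map $x_{i,j}\mapsto x_{i,3-j}$, with the second index read cyclically, exchanges $x_{1,1}$ and $x_{1,2}$.

Let $t$ be a large odd integer. Form $F'$ by attaching $3-d_F(v)$ pendant paths of length $t$ to each vertex $v$ of $F$, and let $m$ be the number of these paths. Form $F''$ by gluing three copies of $F'$ along the $m$ far ends of the paths. Finally, on each of the $3m$ paths, replace the edges numbered $2,4,\dots,t-1$ with copies of $H_0-ab$, identifying $a$ and $b$ with the ends of the edge. The resulting graph $H$ is $3$-regular and bipartite, and it contains $F$.

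Suppose that $\rho=\rho(H)$ satisfies $2-1/\rho\geq\beta+\eps$, so that $\rho>3/2$. We show that the host $G$ contains $H$, which is a contradiction. Every definable set of edges that contains a generic edge has dimension $2\rho-1$, so it contains copies of both $F$ and $H_0$.

By saturation, $G$ therefore contains a copy of $F$ with generic edges. Extend it to $F'$ by repeatedly taking fresh neighbours. By Lemma \ref{lem:decay}, the far end of each path has codimension at most $\rho^{1-t}$ over $F$ and the other paths. Also, every other vertex of a path has dimension at least $\rho-1$ over the far end of that path. Thus every vertex of $F'$ which is not a far end has dimension at least $\rho-1-m\rho^{1-t}$ over the set of far ends. This is positive when $t$ is large in terms of $m$. So three free copies of $F'$ over the far ends form a copy of $F''$ with generic edges.

To finish greedily, it suffices to prove the following. For every generic edge $xy$ and every finite set $S$ avoiding $x$ and $y$, some copy of $H_0$ with $a=x$ and $b=y$ is disjoint from $S$.

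Suppose that this fails for a set of size $s$. Let $Z$ be the definable set of adjacent pairs that have such a blocking set of size $s$. Then $\dim Z=2\rho-1$. In each finite graph $G_i$, fix a blocking set for every pair in $Z_i$, and select each vertex independently with probability $1/2$. Keep a pair if both its ends are selected and no vertex of its blocking set is selected. For some outcome, we keep at least $2^{-s-2}|Z_i|$ pairs. These pairs form an $H_0$-free graph: in a copy of $H_0$, we could use the automorphism to map $(a,b)$ to a kept pair, and the copy would avoid the blocking set of that pair. This contradicts the bound on $\ex(n,H_0)$.

Hence $2-1/\rho(H)<\beta+\eps$, as required. \qed

\section{Concluding remarks}\label{sec:remarks}

Janzer \cite{Ja1,Ja2} conjectured that for every $r$ there are $r$-regular graphs with Tur\'an exponent arbitrarily close to $2-2/r$. Theorem \ref{thm:main} suggests that girth should be no obstacle to this.

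\begin{conjecture}\label{conj:girth}
For all $r\geq3$, $g$ and $\eps>0$, there is an $r$-regular graph $H$ of girth at least $g$ with $\ex(n,H)=O(n^{2-2/r+\eps})$.
\end{conjecture}

We have not proved this. For large $r$, the best exponent at large girth lies between $2-2/r$ and $2-10/(9r)$, and we have not optimized the constant $10/9$. For $r=3$, our bound is only slightly below $3/2$. The proof loses in two places. The block without its leaves has to be sparse enough to be embedded directly. Also, Lemma \ref{lem:amplify} guarantees a mutual information of only about $\dim(y\mid C)/r$ across an edge, whereas in a random graph it would be $1$. A proof of Conjecture \ref{conj:girth} along these lines would have to remove both losses.

\end{document}
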